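\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,indentfirst}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\tilde{\mathcal{T}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{The monodromy matrix in the F-basis for\\ arbitrary charge-conserving models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all entries of the monodromy matrix in the $F$-basis for integrable vertex and face models with a conserved charge, for any number of states and arbitrary Boltzmann weights. Besides the Yang-Baxter and unitarity relations we assume only that the $R$-matrices have Gauss decompositions. Between sites of the chain this assumption is necessary for a triangular $F$-basis to exist. For an $N$-state model obeying the ice rule, the twisted monodromy matrix is the product of a raising, a diagonal and a lowering factor. The outer factors are sums of diagonally dressed operators on at most $N-1$ sites, and this bound is sharp. These operators are given by a finite recursion, which we solve for all nineteen-vertex models and all $U(1)^{N-1}$ invariant models. In the latter case every matrix element of the three factors is a single product of weights and their inverses.
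\end{abstract}

\centerline{Keywords: Ice Rule, F-Basis, Monodromy Matrix, Gauss Decomposition}

\section{Introduction}

In the quantum inverse scattering method \cite{KBI} a lattice model is specified by matrices $R_{ij}$, one for each ordered pair of lines, subject to the Yang-Baxter and unitarity relations,
\begin{equation}
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},\qquad R_{ij}R_{ji}=1.
\label{YB}
\end{equation}
The eigenvectors of a chain of $L$ sites are generated by the entries of the monodromy matrix,
\begin{equation}
\T_{a,1\dots L}=R_{aL}\cdots R_{a2}R_{a1},
\label{mono}
\end{equation}
regarded as a matrix in the auxiliary space $a$.

In terms of local operators each entry is a sum of exponentially many terms, most of which change many sites at once. Maillet and Sanchez de Santos \cite{MS} removed this polarization cloud from the symmetric six-vertex model by passing to the $F$-basis, which was then used to compute scalar products and form factors \cite{KMT}. Similar bases were found for higher spin \cite{TE,PF}, for $sl(n)$ and $gl(m|n)$ \cite{ABFR,YZZ,MW}, and for the elliptic models of type $A$ \cite{XYZ,AR}. Qiao et al.\ \cite{QZ} raised the existence of such bases for other integrable systems as an open problem, and treated the Izergin-Korepin model. These works all use specific weights.

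Martins and Zuparic \cite{MZ} showed that the four twisted monodromy operators of the six-vertex model follow from Eq.~(\ref{YB}) without any parameterization. With Pimenta \cite{MPZ} they went on to construct $F$-matrices for arbitrary $N$-state models with $N-1$ conserved charges. There the form of some twisted monodromy operators was conjectured for $N=3$. We know of no proof of such formulas for arbitrary weights beyond $N=2$. By contrast, the algebraic Bethe ansatz has been developed for $N$-state models with only one conserved charge \cite{MM}.

Our purpose is to extend the main result of \cite{MZ} to that generality, and further to arbitrary real charges and to face models. The only hypothesis added to the Yang-Baxter and unitarity relations is that certain minors of the $R$-matrices do not vanish. For the six-vertex model this is the condition $b_-\neq0$ implicit in \cite{MZ}. Theorem~\ref{main} gives every entry of the twisted monodromy matrix in terms of operators that do not depend on $L$, and gives a finite recursion for these operators. Theorem~\ref{colour} solves the recursion for the models of \cite{MPZ}, for all $N$ and all entries.

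Several ideas come from earlier work. The combination of triangularity with permutation symmetry goes back to \cite{MS,ABFR}. The use of a Gauss factor of the $R$-matrix as a twist is known for quantum affine algebras and Yangians \cite{KT,PF,GTW}. There it relates the standard and Drinfeld coproducts, which is the counterpart of our one-site terms. Attaching a triangular operator to each ordering of the lines parallels the stable envelopes of \cite{MO}. These constructions need a quantum group or a variety behind the model. We need neither, so models such as those of \cite{SH,MA} are treated in the same way as the rest.

The plan is the following. Section \textbf{2} defines the models. In \textbf{3} we construct the $F$-basis and show that our hypothesis on the sites is necessary. In \textbf{4} we state and prove the expressions for the twisted monodromy operators, and in \textbf{5} we treat scalar products. Section \textbf{6} contains the closed formulas for the $U(1)^{N-1}$ and nineteen-vertex models, and \textbf{7} discusses the limits of the results. One technical proof is placed in the appendix.

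\section{The arbitrary charge-conserving model}

\subsection{Lines, charges and R-matrices}

We fix a finite set of \textit{lines}. A line $i$ carries a finite-dimensional complex space $V_i$ and a diagonalizable \textit{charge} $Q_i\in\mathrm{End}(V_i)$ with real eigenvalues. Rapidities are regarded as part of the label $i$, and nothing is assumed about how the weights depend on them. We require,
\begin{equation*}
[R_{ij},Q_i+Q_j]=0 .
\end{equation*}
The main example is the \textit{$N$-state ice rule}, for which $Q_i=\mathrm{diag}(1,\dots,N)$. The cases $N=2$ and $N=3$ are the six-vertex and nineteen-vertex models. Several conserved charges can be merged into one by a generic real linear combination.

To include face models we let all operators be functions of a height $\lambda$, which ranges over an additive subgroup of $\mathbb{R}$ containing the charges. Products and inverses are taken pointwise. If $X$ acts trivially on a set of lines $u$ we write,
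\begin{equation*}
X^{[u]}(\lambda)=X\Big(\lambda+\sum_{i\in u}Q_i\Big).
\end{equation*}
Eq.~(\ref{YB}) is then replaced by its dynamical form \cite{FE},
\begin{equation}
R^{[k]}_{ij}R_{ik}R^{[i]}_{jk}=R_{jk}R^{[j]}_{ik}R_{ij},\qquad R_{ij}R_{ji}=1 .
\label{DYB}
\end{equation}
In a \textit{vertex model} nothing depends on $\lambda$, and all superscripts in square brackets may be erased.

\subsection{The permuted R-matrix and the monodromy matrix}

A \textit{word} is a sequence of distinct lines, and $\bar w$ denotes the reverse of the word $w$. To an exchange of neighbours, $uijv\to ujiv$, we attach the operator $R^{[u]}_{ij}$. Exchanges at disjoint positions commute by charge conservation. Together with Eq.~(\ref{DYB}) this gives the Coxeter relations of the symmetric group. Hence the product of these operators along a sequence of exchanges from $w$ to $w'$ depends only on $w$ and $w'$. We call it $R(w',w)$, so that $R(w'',w')R(w',w)=R(w'',w)$.

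For a line $a$ outside $w$ the monodromy matrix is $\T_{a,w}=R(wa,aw)$, in agreement with Eq.~(\ref{mono}). The letters of $w$ are called \textit{sites}. Computing $R(w'a,aw)$ in two ways gives,
\begin{equation}
R(w',w)\,\T_{a,w}=\T_{a,w'}\,R(w',w)^{[a]} .
\label{RT}
\end{equation}

\subsection{Degrees and triangularity}

An operator $X$ has \textit{degree} $d=(d_i)$ if $[Q_i,X]=d_iX$ for every line $i$. Only finitely many degrees are possible, and every operator is the sum of its homogeneous components. By the degrees of an operator we mean those of its non-zero components. They are unchanged when it is multiplied by an invertible operator of degree zero.

For $w=w_1\dots w_n$ let $\Lambda_w$ be the cone of vectors $d$ supported on $w$ such that,
\begin{equation*}
d_{w_1}+\dots+d_{w_k}\ge0\quad(1\le k<n),\qquad d_{w_1}+\dots+d_{w_n}=0 .
\end{equation*}
Let $G_w$ be the set of operators $1+X$ acting on the lines of $w$, where the degrees of $X$ lie in $\Lambda_w\setminus\{0\}$. Let $\pi_j$ be the projection onto the components with $d_j=0$. We use the following elementary facts throughout.
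\begin{itemize}
\item The linear function $\varphi_w(d)=\sum_k(d_{w_1}+\dots+d_{w_k})$ is positive on $\Lambda_w\setminus\{0\}$. So all sufficiently long products of such operators $X$ vanish, and $G_w$ is a group.
\item On $\Lambda_w$ we have $d_{w_1}\ge0$ and $d_{w_n}\le0$. Moreover $\Lambda_w\cap\Lambda_{\bar w}=\{0\}$, and $\Lambda_w\subset\Lambda_{uwv}$.
\item The projection $\pi_j$ preserves products and inverses of operators having only $d_j\ge0$. The same holds for operators having only $d_j\le0$.
\end{itemize}

\subsection{The Gauss condition}

A \textit{Gauss decomposition along} the line $i$ is a factorization $X=X_-X_0X_+$ in which $X_--1$ has only $d_i<0$, $X_+-1$ has only $d_i>0$, and $X_0$ is invertible with $d_i=0$. By block Gaussian elimination it exists if and only if the compression of $X$ to each subspace $Q_i\ge q$ is invertible, and it is then unique.

The pair $i,j$ satisfies the \textit{Gauss condition} if $R_{ij}$ has a Gauss decomposition along $i$. We write it as,
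\begin{equation}
R_{ij}=F_{ji}^{-1}H_{ij}F_{ij},\qquad F_{ij}\in G_{ij},\quad F_{ji}\in G_{ji},
\label{gauss}
\end{equation}
where $H_{ij}$ has degree zero. By unitarity the inverse of Eq.~(\ref{gauss}) is the decomposition of $R_{ji}$ along $j$. The notation is therefore consistent, and $H_{ij}H_{ji}=1$. \textit{Except in Proposition~\ref{nec} and Section~\ref{scal}, we assume the Gauss condition for all pairs of lines.}

Under the ice rule the three factors are ratios of minors. Fix the total charge $n$ and let $M_{pq}=\langle p,n-p|R_{ij}|q,n-q\rangle$. Let $m_{pq}$ be the minor of $M$ formed by row $p$, column $q$, and all rows and columns with index greater than $\max(p,q)$. The Gauss condition says that every $m_{pp}$ is non-zero. The eigenvalue of $H_{ij}$ on $|p,n-p\rangle$ is,
\begin{equation}
h_{ij}(p,n-p)=\frac{m_{pp}}{m_{p+1,p+1}},
\label{hminor}
\end{equation}
where an empty minor equals $1$. For $q<p$ we have,
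\begin{equation}
\langle p,n-p|F_{ij}|q,n-q\rangle=\frac{m_{pq}}{m_{pp}},\qquad
\langle q,n-q|F^{-1}_{ji}|p,n-p\rangle=\frac{m_{qp}}{m_{pp}} .
\label{Fminor}
\end{equation}

Returning to the general case, we put $H_{a,w}=H^{[w_1\dots w_{n-1}]}_{aw_n}\cdots H^{[w_1]}_{aw_2}H_{aw_1}$. The next result replaces the triangularity of the six-vertex operators $B$, $C$ and $D$.

\begin{proposition}\label{tri}
The monodromy matrix has a Gauss decomposition $\T_{a,w}=T_-T_0T_+$ along $a$, with $T_-\in G_{wa}$ and $T_+\in G_{aw}$. The degrees of $T_0$ lie in $\Lambda_w$, and its component of degree zero is $H_{a,w}$.
\end{proposition}

The proof is an induction on the length of $w$ and is given in Appendix~\ref{APP}.

\section{The F-basis}

\subsection{Definition}

We look for operators $F_w\in G_w$ that satisfy the factorization condition,
\begin{equation}
F_{ujiv}\,R^{[u]}_{ij}=H^{[u]}_{ij}\,F_{uijv}.
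\label{fac}
\end{equation}
For words of length at most one $F_w=1$, and for length two Eq.~(\ref{gauss}) is a solution. Eq.~(\ref{fac}) implies that,
\begin{equation*}
H(w',w)=F_{w'}R(w',w)F_w^{-1}
\end{equation*}
is obtained from the product $R(w',w)$ by replacing each $R_{ij}$ with $H_{ij}$. It has degree zero and plays the role of the twisted $R$-matrix of \cite{MZ}. In particular $H(wa,aw)=H_{a,w}$.

The \textit{twisted monodromy matrix} is,
\begin{equation*}
\TT_{a,w}=F_w\,\T_{a,w}\,\big(F^{[a]}_w\big)^{-1}.
\end{equation*}
By Eq.~(\ref{RT}) it satisfies,
\begin{equation}
\TT_{a,w'}=H(w',w)\,\TT_{a,w}\,\big(H(w',w)^{[a]}\big)^{-1}.
\label{covT}
\end{equation}

\subsection{Symmetry and the direction of charge transfer}

We construct the $F$-matrices and the twisted monodromy matrices together, by induction on the length. The inductive step rests on the following result.

\begin{proposition}\label{sym}
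Suppose that $F$-matrices satisfying Eq.~(\ref{fac}) are given for all orderings of a word $w$. Then $\TT_{a,w}$ has a Gauss decomposition along $a$ of the form,
\begin{equation}
\TT_{a,w}=\B_{a,w}\,H_{a,w}\,\C_{a,w},\qquad \B_{a,w}\in G_{wa},\quad \C_{a,w}\in G_{aw}.
\label{BHC}
\end{equation}
For every site $j$, the factor $\B_{a,w}$ has only $d_j\ge0$ and the factor $\C_{a,w}$ has only $d_j\le0$. Moreover, with $H=H(w',w)$,
\begin{equation}
\B_{a,w'}=H\,\B_{a,w}\,H^{-1},\qquad \C_{a,w'}=H^{[a]}\,\C_{a,w}\,\big(H^{[a]}\big)^{-1}.
\label{cov}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} By Proposition~\ref{tri} the Gauss factors of $\TT_{a,w}$ are,
\begin{equation*}
\B_{a,w}=F_wT_-F_w^{-1},\qquad K_w=F_wT_0\big(F^{[a]}_w\big)^{-1},\qquad \C_{a,w}=F^{[a]}_wT_+\big(F^{[a]}_w\big)^{-1}.
\end{equation*}
The outer factors lie in $G_{wa}$ and $G_{aw}$. The degrees of $K_w$ lie in $\Lambda_w$, and its component of degree zero is $H_{a,w}$.

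Eq.~(\ref{covT}) and the uniqueness of the Gauss decomposition give Eq.~(\ref{cov}), together with $K_{w'}=HK_w(H^{[a]})^{-1}$. So the degrees of each factor do not depend on the ordering of $w$. The degrees of $K_w$ then lie in $\Lambda_w\cap\Lambda_{\bar w}=\{0\}$, and $K_w=H_{a,w}$. An ordering that begins with $j$ shows that $d_j\ge0$ in $\B_{a,w}$. An ordering that ends with $j$ shows that $d_j\le0$ in $\C_{a,w}$. $\square$

\subsection{Existence and the co-cycle relation}

\begin{proposition}\label{exist}
There are operators $F_w\in G_w$, one for each word, that satisfy Eq.~(\ref{fac}) and,
\begin{equation}
F_{aw}=\C_{a,w}\,F^{[a]}_w,\qquad F_{wa}=\B^{-1}_{a,w}\,F_w .
\label{cocycle}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Up to length two this is Eq.~(\ref{gauss}), since $\C_{a,l}=F_{al}$ and $\B_{a,l}=F_{la}^{-1}$. Assume the result up to length $n\ge2$. For a word $x$ of length $n+1$ define two elements $F_x$ and $F'_x$ of $G_x$, by splitting off the first and the last letter respectively,
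\begin{equation*}
F_{aw}=\C_{a,w}F^{[a]}_w,\qquad F'_{wa}=\B^{-1}_{a,w}F_w .
\end{equation*}
We first show that they agree. For $x=aw$, Eqs.~(\ref{BHC}) and (\ref{cov}) give,
\begin{align*}
R(\bar x,x)=R(\bar w,w)\,\T_{a,w}
&=F_{\bar w}^{-1}H(\bar w,w)\,\B_{a,w}H_{a,w}\C_{a,w}\,F^{[a]}_w\\
&=(F'_{\bar x})^{-1}\,k_x\,F_x ,
\end{align*}
where $k_x=H(\bar w,w)H_{a,w}$ has degree zero. The same identity holds with $x$ and $\bar x$ exchanged. Since $R(x,\bar x)R(\bar x,x)=1$ we obtain,
\begin{equation*}
F'_xF_x^{-1}=k_{\bar x}\,F_{\bar x}(F'_{\bar x})^{-1}\,k_x .
\end{equation*}
The left side lies in $G_x$, and the degrees of the right side lie in $\Lambda_{\bar x}$. Hence $F'_x=F_x$.

By Eq.~(\ref{cov}) and the inductive hypothesis, the two expressions for $F_x$ now give,
\begin{equation*}
F_{aw'}R(w',w)^{[a]}=H(w',w)^{[a]}F_{aw},\qquad F_{w'a}R(w',w)=H(w',w)F_{wa}.
\end{equation*}
In a word of length at least three, an exchange of neighbours fixes the first letter or the last one. So these two identities contain every case of Eq.~(\ref{fac}). $\square$

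Applying $\pi_a$ to Eq.~(\ref{cocycle}) and renaming the line, we obtain the rules for deleting an end letter,
\begin{equation}
\pi_jF_{jw}=F^{[j]}_w,\qquad \pi_jF_{wj}=F_w .
\label{strip}
\end{equation}

\subsection{Necessity of the Gauss condition and uniqueness}

Call a charge-conserving operator \textit{lower triangular} for $w$ if, in each of its non-zero degrees, the first non-zero coordinate along $w$ is positive. For the six-vertex model this is the notion used in \cite{MS,MZ}.

\begin{proposition}\label{nec}
Do not assume the Gauss condition. Suppose that for each ordering $w$ of a set of lines there is an invertible lower triangular operator $\Phi_w$ on these lines, such that every $\Phi_{w'}R(w',w)\Phi_w^{-1}$ has degree zero. Then every pair of these lines satisfies the Gauss condition, and $\Phi_w=\Delta_wF_w$, where $\Delta_w$ is the component of $\Phi_w$ of degree zero.
\end{proposition}

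\noindent\textbf{Proof.} We have $\Phi_{vji}R^{[v]}_{ij}=K\Phi_{vij}$ with $K$ invertible of degree zero. Apply $\pi_k$ for the letters $k$ of $v$, from left to right. At each step all factors have only $d_k\ge0$. We reach an identity $\Phi'R^{[v]}_{ij}=K\Phi$, in which $\Phi$ is invertible with only $d_i\ge0$ and $\Phi'$ is invertible with only $d_i\le0$. So the compressions of $R_{ij}$ to the subspaces $Q_i\ge q$ are invertible, which is the Gauss condition.

Now $\Delta_w=\Phi_wF_w^{-1}$ is lower triangular for $w$. A change of ordering multiplies it on both sides by invertible operators of degree zero. Placing each line $j$ first in turn, we see that its degrees have $d_j\ge0$ for all $j$. They sum to zero, so they vanish. $\square$

In particular, the $F$-matrices of \cite{MS,MZ,MPZ} differ from ours only by diagonal factors.

\section{The twisted monodromy operators}

\subsection{Explicit expressions}

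For a subword $S$ of $w$, not necessarily consecutive, let $S^c$ be the complementary subword. Let $\gamma_{a,S}$ be the sum of those components of $\C_{a,S}$ that change the charge of every line of $S$. Define $\beta_{a,S}$ from $\B_{a,S}$ in the same way. These \textit{cluster operators} involve only the lines $a$ and $S$, and both equal $1$ when $S$ is empty. We write $P^l_q$ and $P^l_{>q}$ for the projectors onto $Q_l=q$ and $Q_l>q$.

\begin{theorem}\label{main}
Consider a charge-conserving solution of Eq.~(\ref{DYB}) that satisfies the Gauss condition. Its twisted monodromy matrix is $\TT_{a,w}=\B_{a,w}H_{a,w}\C_{a,w}$, with,
\begin{align}
\C_{a,w}&=\sum_{S}\big(H(SS^c,w)^{[a]}\big)^{-1}\,\gamma_{a,S}\,H(SS^c,w)^{[a]},\label{Csum}\\
\B_{a,w}&=\sum_{S}H(S^cS,w)^{-1}\,\beta^{[S^c]}_{a,S}\,H(S^cS,w).\label{Bsum}
\end{align}
The operator $\gamma_{a,S}$ strictly lowers the charge of every site of $S$, and $\beta_{a,S}$ strictly raises it. If the spectrum of $Q_a$ has diameter $\delta$, and distinct charges of any one site differ by at least $\epsilon>0$, then only subwords with $|S|\le\delta/\epsilon$ contribute.

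The operators $\C_{a,S}$ and $\B_{a,S}$, and with them the cluster operators, are determined by $\C_{a,\emptyset}=\B_{a,\emptyset}=1$ and,
\begin{align}
\C_{a,lv}&=\big(H^{[a]}_{l,v}\big)^{-1}\C_{a,v}\,H^{[a]}_{l,v}\;
\sum_q\sum_{k\ge0}P^l_q\Big[\big(1-\C^{[a]}_{l,v}F_{al}^{-1}\big)P^l_{>q}\Big]^k,\label{Crec}\\
\B_{a,vl}&=\sum_q\sum_{k\ge0}\Big[P^l_{>q}\big(1-F^{[v]}_{la}\B_{l,v}\big)\Big]^kP^l_q\;\;
H_{l,v}\,\B^{[l]}_{a,v}\,H_{l,v}^{-1}.\label{Brec}
\end{align}
The sums over $k$ are finite.
\end{theorem}

Only the two-line factors of Eq.~(\ref{gauss}) are inverted in these formulas. No new denominators arise from three or more lines.

\subsection{The ice rule in components}

For a vertex model obeying the $N$-state ice rule, $H(w',w)$ is diagonal. Its eigenvalue on a state $s$ is the product of $h_{ij}(s_i,s_j)$ over the pairs for which $i$ precedes $j$ in $w$ and follows it in $w'$. With $w=1\dots L$, Theorem~\ref{main} gives the entries in the auxiliary space as,
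\begin{equation}
\TT_{pq}=\sum_{r=\max(p,q)}^N\B_{pr}\,\D_r\,\C_{rq},\qquad
\D_r=\bigotimes_{j=1}^L\mathrm{diag}\big(h_{aj}(r,1),\dots,h_{aj}(r,N)\big).
\label{entries}
\end{equation}
If the states $s$ and $t$ of the chain differ exactly on the set $S$, then,
\begin{align}
\langle t|\C_{rq}|s\rangle&=\langle r,t_S|\gamma_{a,S}|q,s_S\rangle
\prod_{l\in S}\;\prod_{j\notin S,\;j<l}\frac{h_{jl}(s_j,s_l)}{h_{jl}(s_j,t_l)},\label{Ccomp}\\
\langle t|\B_{pr}|s\rangle&=\langle p,t_S|\beta_{a,S}|r,s_S\rangle
\prod_{l\in S}\;\prod_{j\notin S,\;j>l}\frac{h_{lj}(s_l,s_j)}{h_{lj}(t_l,s_j)}.\label{Bcomp}
\end{align}
These vanish unless $|S|\le r-q$ and $|S|\le r-p$ respectively. A site outside $S$ contributes only a diagonal matrix. For fixed $N$ the entry $\TT_{pq}$ is therefore a sum of $O(L^{2N-p-q})$ tensor products of one-site matrices.

\subsection{Proof of Theorem \ref{main}}

The factorization and the signs of the charge transfers are contained in Propositions~\ref{sym} and \ref{exist}. In a cluster operator all sites of $S$ change in the same direction, each by at least $\epsilon$, and the line $a$ absorbs the total. This gives $|S|\epsilon\le\delta$. It remains to prove Eqs.~(\ref{Csum}-\ref{Brec}).

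\subsubsection{Removing the unchanged sites}

By Eq.~(\ref{cocycle}),
\begin{equation*}
\C_{a,vj}=F_{avj}\big(F^{[a]}_{vj}\big)^{-1},\qquad \B_{a,jv}=F_{jv}F_{jva}^{-1}.
\end{equation*}
Both factors of the first product have only $d_j\le0$, and both factors of the second have only $d_j\ge0$. Eq.~(\ref{strip}) therefore gives,
\begin{equation}
\pi_j\,\C_{a,vj}=\C_{a,v},\qquad \pi_j\,\B_{a,jv}=\B^{[j]}_{a,v}.
\label{spect}
\end{equation}
Consider the part of $\C_{a,w}$ that changes exactly the sites of $S$. By Eq.~(\ref{cov}) it is conjugate, through $H(SS^c,w)^{[a]}$, to the same part of $\C_{a,SS^c}$. Deleting the letters of $S^c$ from the right by Eq.~(\ref{spect}) identifies the latter with $\gamma_{a,S}$. Summing over $S$ gives Eq.~(\ref{Csum}). For Eq.~(\ref{Bsum}) we pass to the ordering $S^cS$ and delete the letters of $S^c$ from the left.

\subsubsection{The operator $\C_{a,lv}$}

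Eq.~(\ref{fac}) for the exchange $alv\to lav$, combined with Eq.~(\ref{gauss}), reads,
\begin{equation*}
F_{alv}F_{al}^{-1}=H_{al}^{-1}\,F_{lav}F_{la}^{-1}\,H_{al}.
\end{equation*}
Two applications of Eq.~(\ref{cocycle}) give $F_{alv}=\C_{a,lv}\C^{[a]}_{l,v}F_v^{[al]}$. The operator $F_v^{[al]}$ commutes with $F_{al}$, because $F_{al}$ conserves $Q_a+Q_l$. Putting $X=\C^{[a]}_{l,v}F_{al}^{-1}\in G_{alv}$, we obtain,
\begin{equation}
\C_{a,lv}\,X=H_{al}^{-1}F_{lav}F_{la}^{-1}H_{al}\,\big(F_v^{[al]}\big)^{-1}\in G_{lav}.
\label{key}
\end{equation}
In particular $\C_{a,lv}X$ has only $d_l\ge0$.

By Eqs.~(\ref{cov}) and (\ref{spect}),
\begin{equation*}
Y=\pi_l\,\C_{a,lv}=\big(H^{[a]}_{l,v}\big)^{-1}\C_{a,v}H^{[a]}_{l,v}.
\end{equation*}
Write $\C_{a,lv}=YW$. By Proposition~\ref{sym}, $W-1$ has only $d_l<0$. Let $\pi^-(Z)=\sum_qP^l_qZP^l_{>q}$ be the projection onto $d_l<0$. Then $\pi^-(W)=W-1$, and Eq.~(\ref{key}) gives $\pi^-(WX)=0$. Hence,
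\begin{equation*}
W=1+\pi^-\big(W(1-X)\big).
\end{equation*}
We solve this by iteration, as is standard for Wiener-Hopf factorizations \cite{AT}. The iteration terminates because the degrees of $1-X$ lie in $\Lambda_{alv}\setminus\{0\}$. Its $k$-th term is $\sum_qP^l_q[(1-X)P^l_{>q}]^k$, which proves Eq.~(\ref{Crec}).

\subsubsection{The operator $\B_{a,vl}$}

The exchange $vla\to val$ shows in the same way that $F_{vla}(F^{[v]}_{la})^{-1}\in G_{val}$. We also have $F_{vla}=\B^{-1}_{a,vl}\B^{-1}_{l,v}F_v$, and $F_v\in G_{val}$ commutes with $F^{[v]}_{la}$. Put $X'=F^{[v]}_{la}\B_{l,v}\in G_{vla}$. Taking inverses, we find that $X'\B_{a,vl}$ lies in $G_{val}$, so it has only $d_l\le0$.

Write $\B_{a,vl}=W'Y'$, where by Eqs.~(\ref{cov}) and (\ref{spect}),
\begin{equation*}
Y'=\pi_l\,\B_{a,vl}=H_{l,v}\B^{[l]}_{a,v}H^{-1}_{l,v}.
\end{equation*}
Then $W'-1$ has only $d_l>0$. With $\pi^+(Z)=\sum_qP^l_{>q}ZP^l_q$ we obtain $W'=1+\pi^+((1-X')W')$. The iteration again terminates and gives Eq.~(\ref{Brec}). $\square$

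\section{The scalar product}\label{scal}

In this section we consider vertex models obeying the $N$-state ice rule. We assume the Gauss condition \textit{only for pairs of sites}, so the auxiliary lines are unrestricted. The matrices $F_w$ exist, and Eqs.~(\ref{covT}) and (\ref{strip}) remain valid. We write $\TT^w_{pq}$ for the entries of $\TT_{a,w}$.

\subsection{Unrestricted auxiliary lines}

\begin{proposition}\label{free}
In a non-zero matrix element of $\TT^w_{pq}$, the sites that go up gain at most $N-p$ units of charge in total, and the sites that go down lose at most $N-q$. Moreover,
\begin{equation}
\pi_j\TT^{wj}_{Nq}=(R_{aj})_{NN}\,\TT^w_{Nq},\qquad \pi_j\TT^{jw}_{pN}=(R_{aj})_{NN}\,\TT^w_{pN},
\label{last}
\end{equation}
where $(R_{aj})_{NN}$ is the last diagonal entry of $R_{aj}$ in the auxiliary space.
\end{proposition}

\noindent\textbf{Proof.} For $w=uv$ we have $\T^{uv}_{pq}=\sum_r\T^v_{pr}\T^u_{rq}$. In the $r$-th term the total charge of $u$ changes by $q-r\ge q-N$, and that of $v$ by $r-p\le N-p$. Multiplication by $F_w^{\pm1}\in G_w$ preserves both inequalities. By Eq.~(\ref{covT}) the degrees of $\TT^w_{pq}$ do not depend on the ordering. We may thus take $v$ to be the sites that go up, or $u$ to be the sites that go down. This proves the first statement.

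The three factors of $F_{wj}\T^{wj}_{Nq}F_{wj}^{-1}$ have only $d_j\le0$, and $\pi_j\T^{wj}_{Nq}=(R_{aj})_{NN}\T^w_{Nq}$. The first identity in Eq.~(\ref{last}) now follows from Eq.~(\ref{strip}). For the second, the three factors of $F_{jw}\T^{jw}_{pN}F_{jw}^{-1}$ have only $d_j\ge0$, and $\pi_j\T^{jw}_{pN}=(R_{aj})_{NN}\T^w_{pN}$. $\square$

\subsection{The bilinear sum}

Let $|\Omega\rangle=|N,\dots,N\rangle$. Let $\mathbf C$ be a product of entries from the last rows of monodromy matrices, and $\mathbf B$ a product of entries from their last columns. Each factor has its own auxiliary line. Up to reversing the labels of the states, the Bethe vectors of \cite{MM} are linear combinations of vectors $\mathbf C|\Omega\rangle$.

For a set of sites $S$, let $\tilde{\mathbf C}_S$ and $\tilde{\mathbf B}_S$ be the same products of twisted operators for the shorter chain $S$. For $t\in\{1,\dots,N-1\}^S$ define the twisted partition functions,
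\begin{equation*}
Z^{(C)}_S(t)=\langle t|\tilde{\mathbf C}_S|\Omega_S\rangle,\qquad Z^{(B)}_S(t)=\langle\Omega_S|\tilde{\mathbf B}_S|t\rangle .
\end{equation*}

\begin{proposition}\label{bil}
Put $\rho_{ij}(p)=\langle N,p|R_{ij}|N,p\rangle$. Then,
\begin{equation}
\langle\Omega|\mathbf{BC}|\Omega\rangle=\sum_{S}\;\sum_{t\in\{1,\dots,N-1\}^S}Z^{(B)}_S(t)Z^{(C)}_S(t)
\prod_{j\notin S}\left[\prod_a\rho_{aj}(N)\prod_{l\in S}\frac{\rho_{jl}(N)}{\rho_{jl}(t_l)}\right],
\label{scalar}
\end{equation}
where $a$ runs over the auxiliary lines of all factors of $\mathbf B$ and $\mathbf C$.
\end{proposition}

\noindent\textbf{Proof.} The matrix $F_w$ fixes $|\Omega\rangle$ and $\langle\Omega|$, so we may twist all operators. Insert a complete set of states $t$ between $\tilde{\mathbf B}$ and $\tilde{\mathbf C}$, and let $S=\{l:t_l<N\}$. By Proposition~\ref{free} no factor of $\tilde{\mathbf C}$ raises a site and no factor of $\tilde{\mathbf B}$ lowers one. The sites outside $S$ therefore stay in the state $N$ throughout.

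Use Eq.~(\ref{covT}) to pass to the ordering $SS^c$ in $\tilde{\mathbf C}$ and to $S^cS$ in $\tilde{\mathbf B}$. A pair $j\notin S$, $l\in S$ with $j<l$ contributes $h_{jl}(N,N)/h_{jl}(N,t_l)$, from $\tilde{\mathbf C}$. A pair with $j>l$ contributes $h_{lj}(t_l,N)/h_{lj}(N,N)$, from $\tilde{\mathbf B}$. Both equal $\rho_{jl}(N)/\rho_{jl}(t_l)$, by Eq.~(\ref{hminor}) and $H_{lj}H_{jl}=1$. Finally we delete the sites of $S^c$ by Eq.~(\ref{last}), which produces the factors $\rho_{aj}(N)$. $\square$

For $N=2$, Eq.~(\ref{scalar}) is the bilinear sum of domain wall partition functions obtained in \cite{MZ}.

\section{Application of results}

All models in this section are vertex models. For these it suffices to compute $\C$. Indeed, the transposed matrices $R^{\mathsf T}_{ij}$ again satisfy our hypotheses. Transposing Eq.~(\ref{fac}) and using Proposition~\ref{nec}, we see that their $F$-matrices are $(F^{-1}_{\bar w})^{\mathsf T}$. Eq.~(\ref{cocycle}) then gives,
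\begin{equation}
\B_{a,w}[R]=\big(\C_{a,\bar w}[R^{\mathsf T}]\big)^{\mathsf T}.
\label{transp}
\end{equation}

\subsection{Product formulas for the $U(1)^{N-1}$ models}

These are the models of \cite{MPZ}. We call the states $1,\dots,N$ colours. The only weights allowed to be non-zero are, for $p\ne q$,
\begin{equation*}
a_p(i,j)=\langle p,p|R_{ij}|p,p\rangle,\quad
b_{pq}(i,j)=\langle p,q|R_{ij}|p,q\rangle,\quad
c_{pq}(i,j)=\langle p,q|R_{ij}|q,p\rangle .
\end{equation*}
The Gauss condition says that $b_{pq}\neq0$ for $p>q$. By Eq.~(\ref{hminor}) and $H_{ij}H_{ji}=1$,
\begin{equation}
h_{ij}(p,q)=\begin{cases} b_{pq}(i,j)& p>q,\\ a_p(i,j)& p=q,\\ 1/b_{qp}(j,i)& p<q.\end{cases}
\label{hcol}
\end{equation}

A \textit{chain} from a state $s$ to a state $t$ consists of colours $p_0>p_1>\dots>p_m$ and distinct sites $l_1,\dots,l_m$, such that $s_{l_k}=p_{k-1}$, $t_{l_k}=p_k$, and $s_j=t_j$ at all other sites. We put $l_0=a$, and write $i\prec j$ if $i$ precedes $j$ in the word $l_1\dots l_mS^c$, where $S^c$ lists the other sites in increasing order. Define,
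\begin{equation}
A=\prod_{k=1}^m\left[\frac{c_{p_{k-1}p_m}(l_{k-1},l_k)}{b_{p_{k-1}p_k}(l_{k-1},l_k)}
\prod_{r=0}^{k-2}\frac{b_{p_rp_{k-1}}(l_r,l_k)}{b_{p_rp_k}(l_r,l_k)}\right],
\label{amp}
\end{equation}
and let $A'$ be the same product with each $c_{p_{k-1}p_m}$ replaced by $c_{p_mp_{k-1}}$.

\begin{theorem}\label{colour}
For every $N$ the twisted monodromy matrix of a $U(1)^{N-1}$ model is given by Eqs.~(\ref{entries}) and (\ref{hcol}), with $\B_{pp}=\C_{pp}=1$ and the following off-diagonal entries. For $p>q$ the elements $\langle t|\C_{pq}|s\rangle$ and $\langle s|\B_{qp}|t\rangle$ vanish unless there is a chain from $s$ to $t$ with $p_0=p$ and $p_m=q$. Such a chain is unique, and,
\begin{equation}
\langle t|\C_{pq}|s\rangle=A\prod_{i<j,\;j\prec i}\frac{h_{ij}(s_i,s_j)}{h_{ij}(t_i,t_j)},\qquad
\langle s|\B_{qp}|t\rangle=A'\prod_{i<j,\;i\prec j}\frac{h_{ij}(t_i,t_j)}{h_{ij}(s_i,s_j)} .
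\label{prod}
\end{equation}
\end{theorem}

\noindent\textbf{Proof.} The $R$-matrices commute with $g\otimes g$ for every invertible diagonal $g$. By the uniqueness in Proposition~\ref{nec}, the $F$-matrices commute with $g\otimes\dots\otimes g$. So they, and hence $\C$, conserve the multiset of colours.

Take a non-zero element $\langle t|\C_{pq}|s\rangle$, and for each line that changes draw an arrow from its initial to its final colour. By colour conservation these arrows decompose into directed cycles. Every cycle needs an ascending arrow, and by Theorem~\ref{main} only the arrow $q\to p$ of the line $a$ ascends. So there is a single cycle, and the arrows of the sites form a descending path from $p$ to $q$. This is the required chain, and it is determined by $s$ and $t$.

Passing to the ordering $l_1\dots l_mS^c$ by Eq.~(\ref{cov}) produces the product of $h$'s in the first formula of Eq.~(\ref{prod}). We then delete $S^c$ by Eq.~(\ref{spect}). Put $S=l_1\dots l_m$ and $x=l_0l_1\dots l_m$, and list colours along $x$. It remains to show that,
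\begin{equation*}
\langle\mathrm{out}|F_xF_S^{-1}|\mathrm{in}\rangle=A,\qquad
\mathrm{out}=(p_0,p_1,\dots,p_m),\quad \mathrm{in}=(p_m,p_0,\dots,p_{m-1}).
\end{equation*}

Among the arrangements of given colours, the decreasing one has the largest partial sums and the increasing one has the smallest. Since $F_S\in G_S$ and $F_{\bar x}\in G_{\bar x}$ conserve colours, we have $F_S|\mathrm{in}\rangle=|\mathrm{in}\rangle$ and $\langle\mathrm{out}|F_{\bar x}=\langle\mathrm{out}|$. Using $F_x=H(\bar x,x)^{-1}F_{\bar x}R(\bar x,x)$ we obtain,
\begin{equation}
\langle\mathrm{out}|F_xF_S^{-1}|\mathrm{in}\rangle
=\frac{\langle\mathrm{out}|R(\bar x,x)|\mathrm{in}\rangle}{\prod_{0\le r<k\le m}b_{p_rp_k}(l_r,l_k)} .
\label{half}
\end{equation}

Only one configuration contributes to the numerator. With $y=l_0\dots l_{m-1}$ we have,
\begin{equation*}
R(\bar x,x)=R_{l_{m-1}l_m}\cdots R_{l_1l_m}R_{l_0l_m}\,R(\bar y,y).
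\end{equation*}
The line $l_m$ enters with colour $p_{m-1}$, and each line $l_r$ leaves its vertex with $l_m$ in its final colour $p_r$. For $r=0,\dots,m-2$ in turn these two colours differ, so neither line changes and the weight is $b_{p_rp_{m-1}}(l_r,l_m)$. At the last vertex $l_m$ must change to $p_m$. Thus $l_{m-1}$ enters it with colour $p_m$, and the weight is $c_{p_{m-1}p_m}(l_{m-1},l_m)$. What remains is the same matrix element for the word $y$ and the colours $p_0>\dots>p_{m-2}>p_m$. By induction the numerator equals,
\begin{equation*}
\prod_{k=1}^m\Big[c_{p_{k-1}p_m}(l_{k-1},l_k)\prod_{r=0}^{k-2}b_{p_rp_{k-1}}(l_r,l_k)\Big],
\end{equation*}
and Eq.~(\ref{half}) becomes Eq.~(\ref{amp}).

Transposition exchanges $c_{pq}$ with $c_{qp}$ and leaves the $h$'s unchanged. The statements on $\B$ therefore follow from Eq.~(\ref{transp}) and $H_{ji}=H_{ij}^{-1}$. $\square$

\medskip
\noindent\textbf{Remark.} If the weights $c_{pq}$ are non-zero and $L\ge N-1$, a chain through all $N$ colours gives a non-zero term of $\C_{N1}$ that changes $N-1$ sites. So the bound on $|S|$ in Theorem~\ref{main} is attained for every $N$. For $N=3$, Theorem~\ref{colour} determines in particular the operators that were the subject of the conjecture in \cite{MPZ}, after the diagonal change of normalization in Proposition~\ref{nec}.

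\subsection{The six-vertex model}

The weights of \cite{MZ} are $a_1=1$, $a_2=a_-$, $b_{21}=b_-$, $c_{21}=c_-$ and $c_{12}=c_+$, with rapidity $\mu$ on the line $a$ and $\xi_j$ on the site $j$. Eq.~(\ref{entries}) becomes,
\begin{equation*}
\tilde D=\D_2,\qquad \tilde C=\D_2\C_{21},\qquad \tilde B=\B_{12}\D_2,\qquad \tilde A=\D_1+\tilde B\tilde D^{-1}\tilde C,
\end{equation*}
where $\D_2=\bigotimes_j\mathrm{diag}(b_-(\mu,\xi_j),a_-(\mu,\xi_j))$ and $\D_1=\bigotimes_j\mathrm{diag}(1,1/b_-(\xi_j,\mu))$. Every chain has $m=1$, with $A=(c_-/b_-)(\mu,\xi_l)$ and $A'=(c_+/b_-)(\mu,\xi_l)$. The matrix $\mathcal F_{1\dots L}$ of \cite{MZ} is $\Delta F_{1\dots L}$, where $\Delta$ has eigenvalues $\prod_{i<j,\,s_i=2}h_{ij}(2,s_j)$. Conjugation by $\Delta$ turns the expressions above into the four formulas of Section 4.2 of that paper.

\subsection{The nineteen-vertex models}

Let $R$ obey the three-state ice rule, with no further symmetry. Write $F_{ij}=1+f_{ij}+g_{ij}$, where $f_{ij}$ and $g_{ij}$ move one and two units of charge from $j$ to $i$. Their entries are given by Eq.~(\ref{Fminor}).

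\begin{proposition}\label{nineteen}
For an arbitrary nineteen-vertex model $\gamma_{a,S}=0$ when $|S|\ge3$, and,
\begin{equation}
\gamma_{a,l}=f_{al}+g_{al},\qquad
\gamma_{a,lk}=H_{al}^{-1}f_{ak}H_{al}\,f_{al}+f_{lk}\,g_{al}-g_{al}\,f_{lk}.
\label{g19}
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} Only the last formula needs proof. The operator $\gamma_{a,lk}$ has the single degree $(d_a,d_l,d_k)=(2,-1,-1)$. Eq.~(\ref{key}) with $v=k$ reads,
\begin{equation}
\C_{a,lk}F_{lk}=ZF_{al},\qquad Z=H_{al}^{-1}F_{lak}F_{la}^{-1}H_{al}.
\label{k19}
\end{equation}
The operator $Z$ has only $d_l\ge0$. Eq.~(\ref{strip}) gives $\pi_lZ=H_{al}^{-1}F_{ak}H_{al}$, and $Z=\C_{a,lk}F_{lk}F_{al}^{-1}$ gives $\pi_aZ=F_{lk}$. So the components of $Z$ of degrees $(1,0,-1)$ and $(0,1,-1)$ are $H_{al}^{-1}f_{ak}H_{al}$ and $f_{lk}$. By Eq.~(\ref{spect}) the component of $\C_{a,lk}$ of degree $(2,-2,0)$ is $g_{al}$. In degree $(2,-1,-1)$, Eq.~(\ref{k19}) therefore says,
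\begin{equation*}
\gamma_{a,lk}+g_{al}f_{lk}=H_{al}^{-1}f_{ak}H_{al}f_{al}+f_{lk}g_{al}.\qquad\square
\end{equation*}

Together with Eqs.~(\ref{entries}), (\ref{Ccomp}) and (\ref{transp}), this gives all nine entries in closed form. For the Izergin-Korepin weights, the action of one row of the monodromy matrix on a basis of this kind was computed in \cite{QZ}.

\subsection{Other models}

In any vertex model whose charges have simple spectrum, the matrices $H_{ij}$ are diagonal. Eqs.~(\ref{entries}-\ref{Bcomp}) then hold with the states labelled in order of increasing charge, and with $|S|\le\delta/\epsilon$. A generic linear function of the weight provides such a charge for every representation without weight multiplicities, for example the vector representations of types $B$, $C$ and $D$.

The Gauss condition is often easy to check. Suppose that $R_{ij}$ depends rationally on a spectral parameter and tends, after rescaling, to an invertible operator having only $d_i\ge0$ or only $d_i\le0$. The relevant minors are non-zero in the limit, so they vanish at only finitely many values. This covers the rational $R$-matrices, whose limit is the identity, and the trigonometric ones with a triangular limit. For these models, with simple charges and generic parameters, the question of \cite{QZ} has a positive answer.

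Shastry's $R$-matrix for the Hubbard model \cite{SH} obeys the four-state ice rule with $Q=1+n_\uparrow+2n_\downarrow$. Wherever its minors $m_{pp}$ are non-zero, its twisted monodromy matrix is built from clusters of at most three sites.

\section{Discussion}

The simple form of the six-vertex monodromy matrix in the $F$-basis is a consequence of the Yang-Baxter relation, unitarity and one conserved charge. It persists for any number of states and for face models. Our condition on the sites is exactly the one under which a triangular $F$-basis exists. The condition on the auxiliary line is used to split the monodromy matrix into three factors, but Proposition~\ref{free} shows that under the ice rule the bound on the number of changed sites holds without it.

The results have some limits. For a general model the cluster operators are finite sums, and we have reduced them to single products only in the $U(1)^{N-1}$ case. When the charges are degenerate the matrices $H_{ij}$ are block diagonal and need not be diagonal. Models without a conserved charge, such as the eight-vertex model, are reached only through an associated face model. Finally, we have not addressed the question raised in \cite{MZ} of deriving determinant formulas without a parameterization.

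\appendix
\section{Proof of Proposition \ref{tri}}\label{APP}

We first show that every $X\in G_x$ has a Gauss decomposition along any letter $a$ of $x$, with all three factors in $G_x$. In a degree $d\in\Lambda_x\setminus\{0\}$ the equation $X=X_-X_0X_+$ reads,
\begin{equation*}
X[d]=X_-[d]+X_0[d]+X_+[d]+\big(\text{products of components with smaller }\varphi_x\big).
\end{equation*}
The sign of $d_a$ allows exactly one of the three unknown components to be non-zero. Hence the equations can be solved in order of increasing $\varphi_x(d)$.

The proposition is trivial for the empty word. Assume it for $w$ and add a site $j$. Writing $H=H^{[w]}_{aj}$, we have,
\begin{equation*}
\T_{a,wj}=R^{[w]}_{aj}\,\T_{a,w}=\big(F^{[w]}_{ja}\big)^{-1}H\,\big(F^{[w]}_{aj}T_-\big)\,T_0T_+ .
\end{equation*}
Both $F^{[w]}_{aj}$ and $T_-$ lie in $G_{waj}$. Let $F^{[w]}_{aj}T_-=X_-X_0X_+$ be the Gauss decomposition along $a$ in this group.

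Let $d\in\Lambda_{waj}$. If $d_a\le0$ then $d\in\Lambda_{wja}$, because the only new partial sum equals $-d_a$. If $d_a\ge0$ then $d\in\Lambda_{awj}$, because each new partial sum is $d_a$ plus a partial sum along $w$. If $d_a=0$ then $d\in\Lambda_{wj}$. Thus $X_-\in G_{wja}$, $X_+\in G_{awj}$, and the degrees of $X_0$ lie in $\Lambda_{wj}$. We regroup the product as,
\begin{equation*}
\T_{a,wj}=\Big[\big(F^{[w]}_{ja}\big)^{-1}HX_-H^{-1}\Big]\,\Big[HX_0T_0\Big]\,\Big[T_0^{-1}X_+T_0\,T_+\Big].
\end{equation*}
This is a Gauss decomposition along $a$. The first bracket lies in $G_{wja}$. The third lies in $G_{awj}$, since $H_{a,w}^{-1}T_0\in G_{aw}$. The degrees of the second lie in $\Lambda_{wj}$, and its component of degree zero is $HH_{a,w}=H_{a,wj}$. $\square$

\end{document}
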